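\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Op}{O_\prec}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\title{Sharp limits on the number of covariates for regression assisted inference in paired experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Fogarty (2018) showed that, with a fixed number of covariates, least squares adjustment in a paired experiment yields conservative confidence intervals for the sample average treatment effect. We determine how far this guarantee extends for the same estimators and the same standard errors. For regression on within-pair differences, we obtain the limiting distribution for arbitrary covariates whenever the residual degrees of freedom diverge, and we give a necessary and sufficient condition for valid coverage. Effect heterogeneity biases the estimator but also inflates its standard error, and the second effect can pay for the first. With Gaussian covariates, the usual 95\% interval is asymptotically valid, for all potential outcomes in which no pair dominates, if and only if the number of covariate differences is at most one third of the number of pairs. The threshold is unchanged when proportionally many pair averages also enter the regression. Beyond it, we find the exact worst-case coverage.
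\end{abstract}

\section{Introduction}
Paired experiments are commonly analyzed by regressing the treated-minus-control differences in responses on the corresponding differences in covariates, and perhaps on the pair averages of the covariates. Fogarty (2018) justified this practice by randomization alone, as Lin (2013) had done for completely randomized experiments. His Theorem 1 gives a Gaussian limit for the intercept, and his Theorem 2 shows that its classical standard error is conservative. Both assume a fixed number of covariates, bounded fourth moments and convergent second moments.

With many covariates, least squares has a bias driven by the leverages. In completely randomized experiments, Lei and Ding (2021) justify the uncorrected estimator for roughly $n^{1/2}$ covariates. Larger ranges have been reached by changing the estimator (Lei and Ding, 2021; Chiang et al., 2023), and the debiased estimator of Lu et al.\ (2023) allows proportionally many covariates. Cattaneo et al.\ (2018) treat least squares in the proportional regime under an approximately correct model for the conditional mean. Wu and Gagnon-Bartsch (2021) remove the bias in paired designs by leave-one-out fitting.

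The closest work is that of Chen and Feng (2026). For a fixed number of covariate differences, they show that the inflation of the standard error compensates for the bias if an index $\Gamma$ of leverage variation is at most one. They also show that coverage can fail when a single pair has leverage above one half. The underlying fact is that a biased Gaussian estimator still covers at conventional levels if its standard error exceeds its root mean squared error; see Kaplan and Liu (2024).

In what follows we find the exact extent of this compensation when the number of covariates grows. Theorem \ref{thm:1} gives the limit law for arbitrary covariate differences, and Theorem \ref{thm:2} characterizes validity. Theorem \ref{thm:3} treats random covariates in the proportional regime, including proportionally many pair averages. It shows that the uncorrected interval tolerates up to $n/3$ Gaussian covariate differences under arbitrary misspecification, and no larger fraction.

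\section{A paired experiment with many covariates}
Individual $j=1,2$ of pair $i=1,\dots,n$ has fixed potential outcomes $r_{Tij},r_{Cij}$ and covariates $x_{ij}$. Let $V_i=1$ if the first individual is treated and $V_i=-1$ otherwise. The $V_i$ are independent fair signs; $v$ is their vector and $V=\mathrm{diag}(v)$.

The $n\times K_D$ matrix $D$ holds the within-pair differences of transformed covariates. The $n\times K_M$ matrix $M$ holds centered pair averages, possibly of a different transformation. Let $e$ be the vector of ones, $e_j$ the $j$th unit vector, and $X=(e,M)$, with rows $X_i^T$. Both $D$ and $X$ have full rank, and $K_D+K_M+1<n$.

Write $H=(h_{ij})$ for the hat matrix of $D$, $h$ for its diagonal and $h_{\max}=\max_ih_{ii}$, which we assume is below one. Put
\[
P=I-H,\qquad p_i=1-h_{ii},\qquad P_d=\mathrm{diag}(p_i),\qquad \nu=n-K_D,
\]
and let $Q$ be the orthogonal projection on the complement of the columns of $X$. Norms are Euclidean or operator norms, $\|\cdot\|_F$ is the Frobenius norm, and $\circ$ is the entrywise product.

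\section{The sample average treatment effect and the bias of least squares}
Let $\Delta_i$ be the average of the two treatment effects in pair $i$, and put $\eta_i=(r_{Ti1}+r_{Ci1}-r_{Ti2}-r_{Ci2})/2$. The observed differences are $Y=\Delta+V\eta$ and the estimand is $\bar\tau=e^T\Delta/n$. Define the residuals
\[
\epsilon=P\eta,\qquad \delta=\Delta-X(X^TP_dX)^{-1}X^TP_d\Delta .
\]
Every pair $(\epsilon,\delta)$ with $P\epsilon=\epsilon$ and $X^TP_d\delta=0$ arises from some potential outcomes. The bias, the variance and the limit of the variance estimator will be governed by
\[
b=-\frac{\nu}{n}e^T\delta,\qquad
\sigma^2=\|\epsilon\|^2+\sum_{i<j}h_{ij}^2(\delta_i+\delta_j)^2,\qquad
s^2=\|\epsilon\|^2+\sum_ip_i\delta_i^2 .
\]
Because $\sum_ip_i\delta_i=0$, we also have $b=-\sum_i(h_{ii}-K_D/n)\delta_i$. The identity $\sum_{j\ne i}h_{ij}^2=p_ih_{ii}$ gives $\sigma^2\le2s^2$ and
\begin{equation}\label{eq:gap}
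\sigma^2-s^2=\sum_{i\ne j}h_{ij}^2\delta_i\delta_j-\sum_ip_i^2\delta_i^2 .
\end{equation}

\section{Regression assisted estimators in growing dimension}
Let $\hat\tau$ be the intercept in the regression of $Y$ on $(e,VD,M)$, and let $S^2$ be its classical homoskedastic variance estimator. They may be defined arbitrarily when the regression is singular. The cases $K_M=0$ and $K_M>0$ are Fogarty's $\hat\tau_{R1}$ and $\hat\tau_{R2}$. We use two conditions.

\begin{condition}\label{c:1}\textit{(Covariates).} With $\xi=\max_iX_i^T(X^TP_dX)^{-1}X_i$ and $a=(\nu/n)X(X^TP_dX)^{-1}X^Te$, the quantities $\xi$, $\nu\xi^2h_{\max}$ and $\max_i|a_i-1|$ tend to zero.
\end{condition}
\begin{condition}\label{c:2}\textit{(No Dominant Pair).} With $c_j=\epsilon_j^2+\sum_{i\ne j}h_{ij}^2\delta_i^2$, we have $s>0$ and $\sum_jc_j(c_j+\delta_j^2)=o(s^4)$.
\end{condition}

For $\hat\tau_{R1}$ we have $\xi=1/\nu$ and $a=e$, so Condition \ref{c:1} says only that $n-K_D\to\infty$. In general
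\[
|a_i-1|\le\xi^{1/2}\|P_d^{-1/2}(h-K_De/n)\|.
\]
Since $\sum_jc_j\le s^2$, Condition \ref{c:2} holds whenever $\max_i(|\epsilon_i|+|\delta_i|)=o(s)$. Some such condition is needed. With no covariates, constant effects and exactly four nonzero $\epsilon_i$, all equal, the 95\% interval has limiting coverage $7/8$.

\begin{theorem}\label{thm:1}
Under Conditions \ref{c:1} and \ref{c:2}, $\nu S/s$ converges in probability to one. Along any subsequence on which $\sigma/s\to\sigma_0$,
\[
\{\nu(\hat\tau-\bar\tau)-b\}/s\ \longrightarrow\ N(0,\sigma_0^2)\quad\text{in distribution.}
\]
\end{theorem}

Under Fogarty's conditions, $\xi$ and $h_{\max}$ are $O(n^{-1/2})$ and $\max_i(|\epsilon_i|+|\delta_i|)=O(n^{1/4})$. Hence $b=o(n^{1/2})$ and $\sigma^2=\|\epsilon\|^2+o(n)$. If $s^2/n$ has a positive limit, Theorem \ref{thm:1} then returns his limit law and his limits for the variance estimators. Expressions like $b$ and $\sigma^2$ appear in Chen and Feng (2026) for fixed $K_D$, and in Lu et al.\ (2023) for complete randomization.

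\section{When Neyman-style inference is valid}
Fix a sequence of covariates. Call the interval $\hat\tau\pm zS$ \emph{valid} if its coverage of $\bar\tau$ has lower limit at least $2\Phi(z)-1$ for every sequence of potential outcomes satisfying Condition \ref{c:2}.

Let $q_i=\nu/(np_i)$. Let $\mathcal R$ have zero diagonal and off-diagonal entries $h_{ij}^2/(p_ip_j)$, the squared correlations between regression residuals. Define
\[
\theta_n=\max\{w^T(qq^T+\mathcal R)w:\ \|w\|=1,\ X^Tw=0\}.
\]
This eigenvalue can be computed from the covariates before any treatment is assigned.

\begin{theorem}\label{thm:2}
Suppose that Condition \ref{c:1} holds and $z\ge\sqrt3$, which covers all levels of at least 91.7\%.
\begin{enumerate}
\item[(i)] The interval is valid if and only if $\limsup(b^2+\sigma^2)/s^2\le1$ for every sequence of potential outcomes satisfying Condition \ref{c:2}.
\item[(ii)] It is valid if $\limsup\theta_n\le1$. When $\max_{i,j}\mathcal R_{ij}\to0$ and $\limsup h_{\max}<1$, it is valid only if $\limsup\theta_n\le1$.
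\item[(iii)] It is always valid after $S^2$ is multiplied by $\max(1,\theta_n)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:1}
In the setting of Theorem \ref{thm:2}, put $\Gamma=\|Qq\|$. The interval is valid if $\limsup\{\Gamma^2+h_{\max}/(1-h_{\max})\}\le1$. In either of the following cases it is valid if and only if $\limsup\Gamma\le1$:
\begin{enumerate}
\item[(i)] $h_{\max}\to0$;
\item[(ii)] $K_D$ is bounded, $\max_{i,j}\mathcal R_{ij}\to0$ and $\limsup h_{\max}<1$.
\end{enumerate}
\end{corollary}

For $K_M=0$, $\Gamma$ is the index of Chen and Feng (2026), and sufficiency in case (ii) is part of their Theorem 4. Their condition is therefore also necessary. It remains the exact criterion in growing dimension if the leverages vanish. Otherwise the matrix $\mathcal R$ can matter too.

\section{Proportionally many random covariates}
Suppose that $K_D/n\to\alpha>0$ and $K_M/n\to\mu\ge0$, with $\pi=1-\alpha-\mu>0$. The covariates are drawn once, from one of two models.
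\begin{enumerate}
\item[(a)] $K_M=0$. Up to an invertible linear transformation of its columns, $D$ has independent entries from a fixed sub-Gaussian law with mean zero, variance one and fourth moment $3+\kappa$.
\item[(b)] The rows of $D$ are independent copies of a centered nonsingular Gaussian vector. Independently, the uncentered pair averages are independent copies of a nonsingular Gaussian vector. Here $\kappa=0$.
\end{enumerate}
The independence in (b) is automatic if the two individuals in a pair have jointly Gaussian, exchangeable covariates.

The potential outcomes may depend on the realized covariates in any way, and $\pr$ still refers to the randomization alone. Put $\delta_Q=Q\Delta$ and fix $\varsigma\in(0,1/2)$. Let $\mathcal Y_n$ be the set of potential outcomes with
\[
0<\max_i(|\epsilon_i|+|\delta_{Q,i}|)\le n^{-\varsigma}(\|\epsilon\|+\|\delta_Q\|).
\]
Define
\[
s_Q^2=\frac1\pi\Big(\frac{1-\mu}{1-\alpha}\|\epsilon\|^2+\|\delta_Q\|^2\Big),\qquad
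t=\frac{\|\delta_Q\|^2}{(1-\mu)s_Q^2},\qquad
b_Q=-\frac{h^T\delta_Q}{(1-\alpha)(1-\mu)},
\]
and
\[
\theta=\frac{2\alpha}{1-\alpha}+\kappa\alpha .
\]

\begin{theorem}\label{thm:3}
Under (a) or (b), for every $\varepsilon>0$,
\[
\sup_{\mathcal Y_n}\Big[\sup_x\big|\pr\{n(\hat\tau-\bar\tau)\le b_Q+xs_Q(1-t)^{1/2}\}-\Phi(x)\big|+\pr(|nS/s_Q-1|>\varepsilon)\Big]\to0
\]
and $\|Qh\|^2\to(1-\alpha)^2(1-\mu)\theta$, both in probability over the covariates.
\end{theorem}

\begin{corollary}\label{cor:2}
Under (a) or (b), with $Z$ standard normal and any $z>0$,
\[
\inf_{\mathcal Y_n}\pr(|\hat\tau-\bar\tau|\le zS)\ \longrightarrow\ \min_{0\le t\le\pi/(1-\mu)}\pr\{|(\theta t)^{1/2}+(1-t)^{1/2}Z|\le z\}
\]
in probability. For $z\ge\sqrt3$, the limit equals $2\Phi(z)-1$ if $\theta\le1$ and is smaller otherwise. For Gaussian covariates, nominal coverage therefore holds if and only if $\alpha\le1/3$, whatever $\mu$ may be. In that case, multiplying $S^2$ by $\max(1,3K_D/n)$ gives at least nominal coverage for every $\alpha$.
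\end{corollary}

Lighter tails raise the threshold for $\hat\tau_{R1}$. It is $\sqrt2-1$ for differences of independent fair binary covariates, where $\kappa=-1$, and $1/2$ for random signs, where $\kappa=-2$. For Gaussian covariates and $\mu=0$, the worst-case coverage of the 95\% interval is about 0.91 at $\alpha=1/2$, and it approaches about 0.71 as $\alpha\to1$.

Theorem \ref{thm:3} also shows that the first-order equivalence of $\hat\tau_{R1}$ and $\hat\tau_{R2}$ does not survive in this regime. The limiting variance of $n\hat\tau$ is
\begin{equation}\label{eq:var}
(1-t)s_Q^2=\frac{1-\mu}{\pi(1-\alpha)}\|\epsilon\|^2+\frac{\alpha}{\pi(1-\mu)}\|\delta_Q\|^2 .
\end{equation}
Pair averages that explain the effects now improve the estimator itself.

\section{Discussion}
The conservativeness of the classical standard error protects least squares well beyond the range in which its bias is negligible. This protection is specific to two-sided inference. In Corollary \ref{cor:2} the bias is of order $t^{1/2}$ while the variance falls only by $t$, so the worst-case size of a one-sided test exceeds its level for every $\alpha>0$.

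Our characterization for $\hat\tau_{R1}$ places no restriction on the covariates beyond $n-K_D\to\infty$ and $h_{\max}<1$. For $\hat\tau_{R2}$ it requires either Condition \ref{c:1} or Gaussian covariates, and we do not treat arbitrary covariates with $K_M$ proportional to $n$. Nor do we treat heteroskedasticity consistent standard errors, or the single dominant residual that Chen and Feng (2026) allow in fixed dimension.

\appendix
\section{Facts and Lemmas}
For a function $f$ of $v$, let $f^j$ be its value after reversing $V_j$, and put $\partial_jf=(f-f^j)/2$. Then $f-\partial_jf$ does not depend on $V_j$, and
\[
E(V_jf)=E(V_j\partial_jf),\qquad \partial_j(fg)=g\,\partial_jf+f^j\partial_jg .
\]
Following a convention from random matrix theory, write $U\prec u_n$ or $U=\Op(u_n)$ if, for all $k,\varepsilon>0$, we have $E|U|^k\le(n^\varepsilon u_n)^k$ for large $n$, uniformly in any indices. Such bounds can be multiplied, summed, and maximized over polynomially many indices. Auxiliary notation is local to each section below.

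\begin{fact}\label{f:1}
For fixed $l$ and $C$, $\var(l^Tv+v^TCv)\le\|l\|^2+2\sum_{i\ne j}C_{ij}^2$. An affine function $f$ of $v$ has $Ef^4\le3(Ef^2)^2$. For any $f$ and $k\ge2$, $E|f-Ef|^k\le C_kE\{\sum_j(\partial_jf)^2\}^{k/2}$ (Boucheron et al., 2005).
\end{fact}

\begin{fact}\label{f:2}
Let $W$ be $n\times K$, with independent entries from a fixed standardized sub-Gaussian law, and let $K/n\to\alpha\in(0,1)$.
\begin{enumerate}
\item[(i)] A vector $x$ of such entries satisfies $x^TCx-\tr C\prec\|C\|_F$ for fixed $C$, by the Hanson--Wright inequality.
\item[(ii)] For some $c>0$, the least eigenvalue of $W^TW$ exceeds $cn$ except with exponentially small probability (Rudelson and Vershynin, 2009). By the Marchenko--Pastur law, $n\,\tr(W^TW)^{-2}\to\alpha/(1-\alpha)^3$ in probability.
\item[(iii)] For Gaussian entries, $\|W\|^2\prec n$ and $\|(W^TW)^{-1}\|\prec1/n$.
\end{enumerate}
\end{fact}

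\begin{fact}\label{f:3}
If $O$ is uniform on the rotations fixing $e$, and $f$ is $L$-Lipschitz in Frobenius norm, then $\pr\{|f(O)-Ef(O)|>x\}\le2\exp(-cnx^2/L^2)$ for an absolute $c>0$ (Meckes, 2019, Ch.\ 5).
\end{fact}

The next lemma is a standard form of Stein's method; compare Chatterjee (2008).

\begin{lemma}\label{l:stein}
(i) Let $N$ and $\chi_j$ be functions of $v$, with $\chi_j$ free of $V_j$. Then $N\to N(0,\sigma_0^2)$ in distribution if
\[
E\Big|N-\sum_jV_j\chi_j\Big|+E\Big|\sum_jV_j\chi_j\partial_jN-\sigma_0^2\Big|+\sum_jE|\chi_j|(\partial_jN)^2\to0 .
\]
(ii) For any $\zeta=\zeta(v)\in\mathbb R^n$,
\[
E\Big\{\sum_lV_l(\zeta_l-\partial_l\zeta_l)\Big\}^2\le E\|\zeta\|^2+\sum_kE\|\partial_k\zeta\|^2 .
\]
\end{lemma}
\begin{proof}
(i) Taylor expansion gives
\[
E(V_j\chi_je^{\mathrm ixN})=E(V_j\chi_j\partial_je^{\mathrm ixN})=\mathrm ixE(V_j\chi_j\partial_jN\,e^{\mathrm ixN})+O\{x^2E|\chi_j|(\partial_jN)^2\}.
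\]
So the characteristic function $f$ of $N$ satisfies $f'(x)=-x\sigma_0^2f(x)+o(1)$ uniformly on compact sets, and the claim follows.

(ii) Put $\chi_l=\zeta_l-\partial_l\zeta_l$, the average of $\zeta_l$ over $V_l$. For $k\ne l$, $E(V_kV_l\chi_k\chi_l)=E(V_kV_l\,\partial_l\chi_k\,\partial_k\chi_l)$. Apply $2|xy|\le x^2+y^2$ and Jensen's inequality.
\end{proof}

Kaplan and Liu (2024) established the first part of the following lemma numerically. We include a proof.

\begin{lemma}\label{l:cover}
If $z\ge\sqrt3$ and $b_0^2+\sigma_0^2\le1$, then $\pr(|b_0+\sigma_0Z|\le z)\ge2\Phi(z)-1$. If $b_0^2+\sigma_0^2>1$ and $z>0$, then for all small $x>0$,
\[
\pr[|xb_0+\{1-x^2(1-\sigma_0^2)\}^{1/2}Z|\le z]<2\Phi(z)-1 .
\]
\end{lemma}
\begin{proof}
The case $\sigma_0=0$ of the first claim is clear. Otherwise coverage decreases in $|b_0|$, so take $\sigma_0^2=1-b_0^2$ and $b_0\ge0$. Let $\varphi=\Phi'$ and $z_\pm=(z\pm b_0)/\sigma_0$. The derivative of the noncoverage probability in $b_0$ has the sign of
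\[
\varphi(z_-)(1-zb_0)-\varphi(z_+)(1+zb_0).
\]
This is nonpositive if $zb_0\ge1$. For $zb_0<1$ it is nonpositive when $zb_0/(1-b_0^2)\le\mathrm{artanh}(zb_0)$. That inequality holds term by term in the power series, because $z^{2k}\ge2k+1$.

For the second claim, the probability equals $2\Phi(z)-1-z\varphi(z)(b_0^2+\sigma_0^2-1)x^2+o(x^2)$.
\end{proof}

\begin{lemma}\label{l:rot}
Let the random matrices $(C,C')$ have the same law as $(OCO^T,OC'O^T)$ for every rotation $O$ fixing $e$, and let $\|C\|+\|C'\|\prec1$. Then $C_{ij}-1(i=j)\tr C/n\prec n^{-1/2}$. If also $|\tr C|+|\tr C'|\prec n^{1/2}$, then
\[
\sup_{u\ne0}\frac{\|(C\circ C')u\|}{\|u\|+|e^Tu|}\prec n^{-1/2}.
\]
\end{lemma}
\begin{proof}
Apply an independent uniform $O$, condition on the unrotated matrices, and rescale them to have norm at most one. The map $O\mapsto OCO^T$ is 2-Lipschitz, and its entries have means $1(i=j)\tr C/n+O(1/n)$. Fact \ref{f:3} gives the first claim.

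Clip the entries of both rotated matrices to $[-\ell,\ell]$, where $\ell=n^{-1/2}\log n$. Let $\Theta$ be the off-diagonal part of the entrywise product of the clipped matrices. It is $4\ell$-Lipschitz in $O$. Fact \ref{f:3} and a union bound over two $1/4$-nets of the sphere give $\|\Theta-E\Theta\|=O(\ell)$, except with probability $e^{-n}$. Invariance under even permutations gives $E\Theta=c(ee^T-I)$ with $|c|\le\ell^2$.

Clipping changes an off-diagonal entry with probability smaller than every power of $n$, and the diagonal of $C\circ C'$ is $\Op(1/n)$. The second claim follows.
\end{proof}

\section{Proof of Theorem 1}
Change the basis of the columns of $X$ so that $X^TP_dX=I_k$, where $k=K_M+1$. Then $\|X_i\|^2\le\xi$ and $k\le\nu\xi$. With $\bar x=X^Te/n$ we have $a=\nu X\bar x$, so $\nu^2\|\bar x\|^2=a^TP_da\sim\nu$. Put
\[
G=X^TVPVX,\qquad u=\epsilon+PV\delta,\qquad J=X^TVu .
\]
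The intercept is the average of the fitted values due to $X$. Partialling out $VD$ therefore gives
\[
\nu(\hat\tau-\bar\tau)-b=\nu\bar x^TG^{-1}J,\qquad
S^2=\bar x^TG^{-1}\bar x\;\frac{\|u\|^2-J^TG^{-1}J}{\nu-k}.
\]

Let $P^\circ=P-P_d$, $\Lambda=\mathrm{diag}(\delta)$ and $\chi=\epsilon+P^\circ\Lambda v$. Then $\chi_j$ is free of $V_j$ and $E\chi_j^2=c_j$. Since $X^TP_d\delta=0$, we have $J=\sum_jX_jV_j\chi_j$. For fixed weights $w_j$,
\begin{equation}\label{eq:w}
E\Big(\sum_jw_jV_j\chi_j\Big)^2=\sum_jw_j^2\epsilon_j^2+\sum_{i<j}h_{ij}^2(w_j\delta_i+w_i\delta_j)^2\le2\sum_jw_j^2c_j .
\end{equation}
Hence $E\|J\|^2\le2\xi s^2$. Similarly, for fixed $y$,
\[
E\|(G-I)y\|^2\le2\sum_{i\ne j}h_{ij}^2\|X_i\|^2(X_j^Ty)^2\le2\xi h_{\max}\|y\|^2 .
\]
It follows that $E\|G-I\|_F^2\le2\nu\xi^2h_{\max}\to0$, and that
\[
\nu\bar x^T(G^{-1}-I)J=O_p\{s(\nu\xi^2h_{\max})^{1/2}\}=o_p(s).
\]
By (\ref{eq:w}), $\nu\bar x^TJ=\sum_ja_jV_j\chi_j=N+o_p(s)$, where $N=\sum_jV_j\chi_j$.

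Put $\mathcal L=\sum_jc_j\delta_j^2=\|\Lambda\epsilon\|^2+\|\Lambda P^\circ\Lambda\|_F^2$, which is $o(s^4)$. Then $\|u\|^2$ has mean $s^2$ and variance at most $4\mathcal L$. This proves $\nu S/s\to1$ in probability.

It remains to apply Lemma \ref{l:stein}(i) to $N/s$. We have $\partial_jN=V_j\{\chi_j+\delta_j(P^\circ v)_j\}$, so
\[
\sum_jV_j\chi_j\partial_jN=\|\chi\|^2+\chi^T\Lambda P^\circ v,
\]
which has mean $\sigma^2$. Note that $\|P^\circ\|\le1$, that $(P^\circ\epsilon)_j=h_{jj}\epsilon_j$, and that $\{(P^\circ)^2\}_{ij}=P_{ij}(1-p_i-p_j)$ for $i\ne j$. Fact \ref{f:1} thus bounds the variance of each of the two terms by $4\mathcal L$. Finally, by Fact \ref{f:1} again,
\[
\sum_jE|\chi_j|(\partial_jN)^2\le2\sqrt3\sum_jc_j^{1/2}(c_j+p_j\delta_j^2)\le4\sqrt3\,s^2\max_jc_j^{1/2}=o(s^3).\qed
\]

\section{Proof of Theorem 2 and Corollary 1}
By Theorem \ref{thm:1}, $(\hat\tau-\bar\tau)/S\to N(b_0,\sigma_0^2)$ along any subsequence on which $(b/s,\sigma/s)\to(b_0,\sigma_0)$. Lemma \ref{l:cover} gives sufficiency in (i).

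For necessity, take outcomes that satisfy Condition \ref{c:2} and violate the inequality, scaled so that $s=1$. If $|b|\to\infty$ along a subsequence, coverage tends to zero there. Otherwise pass to a subsequence with limits satisfying $b_0^2+\sigma_0^2>1$. For a uniformly random sign vector $w$, the vector $\epsilon^*=\nu^{-1/2}Pw$ satisfies
\[
E\Big\{(\|\epsilon^*\|^2-1)^2+(\epsilon^T\epsilon^*)^2+\sum_j\epsilon_j^{*4}+\sum_j\epsilon_j^{*2}\delta_j^2\Big\}\le7/\nu .
\]
Fix a $w$ for which the expression in braces is at most $7/\nu$. Replace $(\epsilon,\delta)$ by
\[
(x\epsilon+(1-x^2)^{1/2}\epsilon^*,\ x\delta),\qquad 0<x<1 .
\]
The new $c_j$ is at most $2c_j+2\epsilon_j^{*2}$, so Condition \ref{c:2} still holds. The new $(s^2,b,\sigma^2)$ tends to $(1,\,xb_0,\,1-x^2(1-\sigma_0^2))$. For small $x$, Lemma \ref{l:cover} shows that the interval undercovers.

Now put $w=P_d\delta$. This vector ranges over the null space of $X^T$, and $\|w\|^2\le s^2$. By (\ref{eq:gap}),
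\[
b^2+\sigma^2-s^2=w^T(qq^T+\mathcal R)w-\|w\|^2\le(\theta_n-1)\|w\|^2 .
\]
Hence $b^2+\sigma^2\le\max(1,\theta_n)s^2$. With Theorem \ref{thm:1} and Lemma \ref{l:cover}, this proves (iii) and sufficiency in (ii).

For the converse, take $\epsilon=0$ and let $w$ attain $\theta_n$. Then $s^2\le1/(1-h_{\max})$ and $b^2+\sigma^2-s^2=\theta_n-1$. Condition \ref{c:2} holds because $c_j\le p_js^2\max_i\mathcal R_{ij}$, so (i) applies.

For the corollary, $|\theta_n-\Gamma^2|\le\|\mathcal R\|$. For any $\delta$ and $w=P_d\delta$,
\[
|w^T\mathcal Rw|=\Big|\sum_{i\ne j}h_{ij}^2\delta_i\delta_j\Big|\le\sum_ip_ih_{ii}\delta_i^2,
\]
so $\|\mathcal R\|\le h_{\max}/(1-h_{\max})$. Also $\|\mathcal R\|_F^2\le K_D(1-h_{\max})^{-2}\max_{i,j}\mathcal R_{ij}$. Thus $\|\mathcal R\|\to0$ in both cases, and Theorem \ref{thm:2}(ii) applies. \qed

\section{Proof of Theorem 3 under model (a)}
Put $\alpha_n=K_D/n$. In the next lemma, expectations are over the covariates.

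\begin{lemma}\label{l:iid}
Under (a), $h_{ij}-\alpha_n1(i=j)\prec n^{-1/2}$, and $\|h-\alpha_ne\|^2\to(1-\alpha)^2\theta$ in $L^1$. The off-diagonal part of $H\circ H$ differs from $\alpha(1-\alpha)ee^T/n$ by $o_p(1)$ in operator norm.
\end{lemma}
\begin{proof}
We may take the entries of $D$ to be independent; call its rows $d_i^T$. For a set $\mathcal I$ of at most four indices, let
\[
\Xi_{\mathcal I}=\Big(\sum_{l\notin\mathcal I}d_ld_l^T\Big)^{-1}.
\]
Replace it by zero on the exponentially unlikely event that the bound of Fact \ref{f:2}(ii) fails. Put $T=\tr\,\Xi_\emptyset$. A perturbation of rank at most four gives $\tr\,\Xi_{\mathcal I}=T+\Op(1/n)$.

Outside the exceptional events, Woodbury's formula shows that the $\mathcal I\times\mathcal I$ block of $P$ is the inverse of the matrix with entries $1(i=j)+d_i^T\Xi_{\mathcal I}d_j$. Fact \ref{f:2}(i) gives
\[
y_{ij}=d_i^T\Xi_{\mathcal I}d_j-1(i=j)\tr\,\Xi_{\mathcal I}\prec n^{-1/2}.
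\]
Averaging the $p_i$ yields $1/(1+T)=1-\alpha_n+\Op(n^{-1/2})$. Expanding the inverse then gives
\begin{equation}\label{eq:hij}
h_{ij}=1(i=j)\frac{T}{1+T}+(1-\alpha_n)^2y_{ij}+\Op(1/n)\qquad(i,j\in\mathcal I).
\end{equation}
This proves the first claim.

The reciprocal of $(\Xi_{\mathcal I})_{kk}$ is the squared distance of a column from the span of the others, which is $\nu+\Op(n^{1/2})$. Hence
\[
E(ny_{ii}^2\mid\Xi_{\mathcal I})=2n\,\tr\,\Xi_{\mathcal I}^2+\kappa n\sum_k(\Xi_{\mathcal I})_{kk}^2\ \to\ \frac{2\alpha}{(1-\alpha)^3}+\frac{\kappa\alpha}{(1-\alpha)^2}=\frac{\theta}{(1-\alpha)^2}
\]
boundedly in probability. Put $\zeta_i=n^{1/2}\{h_{ii}-T/(1+T)\}$ and $\vartheta=(1-\alpha)^2\theta$. For $\mathcal I=\{1,2\}$, the variables $y_{11},y_{22}$ are centered and independent given $\Xi_{\mathcal I}$. So (\ref{eq:hij}) gives $\zeta_i\prec1$ and
\[
E\zeta_1\zeta_2\to0,\qquad E\zeta_1^2\to\vartheta,\qquad E\zeta_1^2\zeta_2^2\to\vartheta^2 .
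\]
By exchangeability, $\bar\zeta\to0$ and $n^{-1}\sum_i\zeta_i^2\to\vartheta$ in $L^2$. The second claim follows, since $\|h-\alpha_ne\|^2=n^{-1}\sum_i(\zeta_i-\bar\zeta)^2$.

For the last claim we count four-cycles, as in the theory of quasi-random graphs (Chung et al., 1989). Put $c_0=\alpha(1-\alpha)$, $C_{ij}=nh_{ij}^2-c_0$ for $i\ne j$, and $C_{ii}=0$. As $C_{ij}\prec1$,
\[
E\,\tr C^4\le n^4|E(C_{12}C_{23}C_{34}C_{41})|+o(n^4).
\]
Take $\mathcal I=\{1,2,3,4\}$ and $l_j=(1-\alpha_n)^2n^{1/2}\Xi_{\mathcal I}d_j$. By (\ref{eq:hij}), $C_{ij}=(d_i^Tl_j)^2-c_0+\Op(n^{-1/2})$. Integrating out $d_1$ and $d_3$, the cycle expectation equals
\[
E\Big\{(\|l_2\|^2-c_0)(\|l_4\|^2-c_0)+2(l_2^Tl_4)^2+\kappa\sum_kl_{2k}^2l_{4k}^2\Big\}^2+o(1).
\]
This tends to zero, because $\|l_j\|^2\to c_0$ in every $L^k$, while $l_2^Tl_4$ and the entries of $l_j$ are $\Op(n^{-1/2})$. Hence $\|C\|=o_p(n)$.
\end{proof}

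It suffices to prove Theorem \ref{thm:3} along subsequences on which these statements about the covariates hold almost surely, for an arbitrary sequence of outcomes in $\mathcal Y_n$. Here $Qh=h-\alpha_ne$, and $\delta-\delta_Q$ is a constant vector with entries $h^T\delta_Q/\nu=O(\|\delta_Q\|/n)$. So Conditions \ref{c:1} and \ref{c:2} hold, $b=-h^T\delta_Q$ and $s^2\sim(1-\alpha)^2s_Q^2$. By (\ref{eq:gap}), Lemma \ref{l:iid} and $e^T\delta_Q=0$,
\[
\sigma^2=s^2-(1-\alpha)^2\|\delta_Q\|^2+o(s^2).
\]
Theorem \ref{thm:1} now gives the result. \qed

\section{Proof of Theorem 3 under model (b)}
In this section $\alpha=K_D/n$, $\mu=(K_M+1)/n$ and $\pi=1-\alpha-\mu$ denote the finite-sample values. We may take the covariates to be standard normal. Put $W=VD$, $\Sigma=W^TQW$, $\Psi=W\Sigma^{-1}W^T$, and
\[
A=\frac{H-\alpha I}{1-\alpha},\qquad \tilde A=VAV,\qquad B=\frac{I-Q-\mu I}{1-\mu},\qquad
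\mathcal M=\begin{pmatrix}I&\tilde A\\B&I\end{pmatrix}.
\]
Centering the two projections to have trace zero is a device borrowed from vector approximate message passing (Rangan et al., 2019).

\subsection{The inverse of $\mathcal M$}
Write $\tilde H=VHV$ and $\tilde P=I-\tilde H$. Direct multiplication gives
\[
(I+\alpha Q/\pi)(I-B\tilde A)=\tilde P/(1-\alpha)+Q\tilde H/\pi .
\]
Since $\Psi\tilde P=0$ and $\Psi Q\tilde H=\tilde H$, it follows that
\[
L=(I-B\tilde A)^{-1}=\{(1-\alpha)(I-Q\Psi)+\pi\Psi\}(I+\alpha Q/\pi).
\]
Thus $\mathcal M^{-1}=I+G$, where $G$ has blocks
\[
G^{11}=L^T-I,\qquad G^{12}=-\tilde AL=(G^{12})^T,\qquad G^{21}=-LB,\qquad G^{22}=L-I .
\]
Under the joint law of the covariates and $v$, Fact \ref{f:2}(iii) gives $\|G\|\prec1$.

We have $\tr(Q\Psi)=n\alpha$, and $Q-Q\Psi Q$ is the residual projection, of rank $n\pi$. These give $\tr(LQ)=n(1-\mu)$ and $\tr(\tilde PL)=n(1-\alpha)$. Each block of $G$ therefore has trace
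\[
\pm(\tr L-n)=\pm\{\pi\,\tr\Psi-n\alpha(1-\alpha)\}.
\]
The diagonal entries of $\Sigma^{-1}$ are reciprocals of $\chi^2_{n\pi+1}$ variables, so $\tr\Sigma^{-1}=\alpha/\pi+\Op(n^{-1/2})$. Also $(I-Q)W$ is independent of $\Sigma$. Fact \ref{f:2}(i) then yields
\begin{equation}\label{eq:psi}
\tr\Psi=n\alpha+n\mu\alpha/\pi+\Op(n^{1/2}),\qquad e^T\Psi e=n\alpha/\pi+\Op(n^{1/2}).
\end{equation}
So all four traces are $\Op(n^{1/2})$.

Let $C,C'$ range over $\tilde A$, $B$, the blocks of $G$ and their transposes. Lemma \ref{l:rot} gives
\begin{equation}\label{eq:G}
\|C\|\prec1,\qquad \max_{i,j}|C_{ij}|\prec n^{-1/2},\qquad \sup_u\frac{\|(C\circ C')u\|}{\|u\|+|e^Tu|}\prec n^{-1/2}.
\end{equation}
By Markov's inequality and the Borel--Cantelli lemma, (\ref{eq:psi}) and (\ref{eq:G}) also hold under the law of $v$ alone, for almost every sequence of covariates. We fix such a sequence in \S E.2 and \S E.3.

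\subsection{Reversing one assignment}
For fixed vectors $y,y'$ of bounded norm, let $\phi,\psi$ solve
\begin{equation}\label{eq:sys}
\phi=y-AV\psi,\qquad \psi=y'-BV\phi .
\end{equation}
With $\tilde\phi=V\phi$, this says $(\tilde\phi,\psi)=\mathcal M^{-1}(Vy,y')$, so $\|\phi\|+\|\psi\|\prec1$. Subtract (\ref{eq:sys}) from the same system with $V_j$ reversed, and use $\mathcal M^{-1}(\mathcal M-I)=-G$. This gives the exact identity
\begin{equation}\label{eq:flip}
\binom{V\partial_j\phi}{\partial_j\psi}=G\binom{V_j\phi_j^je_j}{\psi_j^je_j}.
\end{equation}
Applied at the reversed assignment, it shows that
\[
|\partial_j\phi_i|+|\partial_j\psi_i|\le g^*(|\phi_j|+|\psi_j|),\qquad g^*=4\max_{j,k,l}|(G^j)_{kl}|\prec n^{-1/2}.
\]
By Fact \ref{f:1}, $\phi_i-E\phi_i$ and $\psi_i-E\psi_i$ are $\Op(n^{-1/2})$. From $E(V_jf)=E(V_j\partial_jf)$ and (\ref{eq:sys}),
\begin{equation}\label{eq:means}
\|EV\phi\|+\|EV\psi\|+\|E\phi-y\|+\|E\psi-y'\|\prec n^{-1/2}.
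\end{equation}

Put $\rho_j=|y_j|+|y_j'|+n^{-1/2}$, so that $\|\rho\|=O(1)$. We have shown that $\phi_j,\psi_j\prec\rho_j$ and $\partial_j\phi_i,\partial_j\psi_i\prec n^{-1/2}\rho_j$. Hence, for all $i$ and $j$,
\begin{equation}\label{eq:flip2}
\begin{aligned}
V_i\partial_j\phi_i&=G^{11}_{ij}\tilde\phi_j+G^{12}_{ij}\psi_j+\Op(\rho_j/n),\\
\partial_j\psi_i&=G^{21}_{ij}\tilde\phi_j+G^{22}_{ij}\psi_j+\Op(\rho_j/n).
\end{aligned}
\end{equation}

We record two special cases. Taking $(y,y')=(e_i,0)$ and $(0,e_i)$ gives, for $j\ne i$ and $k=1,2$,
\begin{equation}\label{eq:diag}
\partial_jG^{1k}_{ii}=G^{11}_{ij}G^{1k}_{ji}+G^{12}_{ij}G^{2k}_{ji}+\Op(n^{-3/2}).
\end{equation}
Next let $(\phi^*,\psi^*)$ be the solution for $(y,y')=(0,e)$. Rescaling by $n^{1/2}$ shows that its entries are $\Op(1)$ and that their differences $\partial_j$ are $\Op(n^{-1/2})$. Moreover $V\phi^*=(G^{12})^Te$ and $\psi^*=e+(G^{11})^Te$.

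\subsection{The Gaussian limit and the standard error}
Take outcomes in $\mathcal Y_n$, scaled so that $s_Q=1$. Put $y=\epsilon/(1-\alpha)$ and $y'=\delta_Q/(1-\mu)$. Then $\gamma=\max_j\rho_j=O(n^{-\varsigma})$, so any quantity that is $\Op(\gamma)$ tends to zero in $L^1$.

Let $\hat\beta$ be the fitted coefficient of $VD$, let $r$ be the residual vector, and put $u=V(\eta-D\hat\beta)$. Then $r=\delta_Q+Qu$, $PVu=\epsilon$ and $PVr=Vr$. Substitution shows that the solution of (\ref{eq:sys}) is
\[
\tilde\phi=u+\alpha r/\pi,\qquad \psi=(1-\alpha)r/\pi-u .
\]
Since $e^Tr=0$, the estimation error is
\[
F=n(\hat\tau-\bar\tau)=e^Tu=e^T\tilde\phi=-e^T\psi .
\]
Also $n\hat\tau=(e-Q\Psi e)^TY$ and $r=\pi(\tilde\phi+\psi)$. By (\ref{eq:psi}),
\begin{equation}\label{eq:S}
n^2S^2=(n+e^T\Psi e)\frac{\|r\|^2}{n\pi}=\{1-\mu+o_p(1)\}\|\tilde\phi+\psi\|^2 .
\end{equation}

\emph{Step 1: squared norms.} By (\ref{eq:flip}), applying $\partial_j$ to any of $\|\phi\|^2$, $\|\psi\|^2$ and $\tilde\phi^T\psi$ gives two kinds of terms. One is $\Op(\rho_j^2)$. The others are an $\Op(\rho_j)$ factor times the $j$th entry of a vector of norm $\Op(1)$. By Fact \ref{f:1}, each of the three quantities is within $\Op(\gamma)$ of its mean. Furthermore,
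\[
E\tilde\phi^T\psi=\sum_jE\{V_j\partial_j(\phi_j\psi_j)\}\prec n^{-1/2}.
\]
Now $\tilde A^2=\{\alpha I+(1-2\alpha)\tilde A\}/(1-\alpha)$ and $\tilde A\psi=Vy-\tilde\phi$, and the analogous identities hold for $B$. Together with (\ref{eq:means}), they give
\[
E\|\phi\|^2=\|y\|^2+\frac{\alpha}{1-\alpha}E\|\psi\|^2+o(1),\qquad
E\|\psi\|^2=\|y'\|^2+\frac{\mu}{1-\mu}E\|\phi\|^2+o(1).
\]
Solving, $E\|\phi\|^2=1-t+o(1)$, the value in (\ref{eq:var}), and $(1-\mu)E(\|\phi\|^2+\|\psi\|^2)=1+o(1)$. By (\ref{eq:S}), $nS\to1$ in probability.

\emph{Step 2: the diagonal term.} Put $\chi_j=\phi_j-\partial_j\phi_j$. By (\ref{eq:flip2}),
\[
F=\sum_jV_j\chi_j+\beta+\Op(n^{-1/2}),\qquad \beta=\sum_i(G^{11}_{ii}\tilde\phi_i+G^{12}_{ii}\psi_i)\prec1 .
\]
By (\ref{eq:flip}),
\begin{equation}\label{eq:dF}
\partial_jF=v^T\partial_j\phi+V_j\phi_j^j=\psi_j^*\tilde\phi_j+V_j\phi_j^*\psi_j+\Op(n^{-1/2}\rho_j)\prec\rho_j .
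\end{equation}
Hence $F\prec1$, by Fact \ref{f:1}. Since $e^T\tilde\phi=-e^T\psi=F$, the last bound in (\ref{eq:G}) gives
\begin{equation}\label{eq:had}
\|(C\circ C')\tilde\phi\|+\|(C\circ C')\psi\|\prec n^{-1/2}.
\end{equation}

Expand $\partial_j\beta$ by the product rule.
\begin{itemize}
\item The term $i=j$, and the terms in which both factors are differenced, total $\Op(n^{-1/2}\rho_j)$.
\item By (\ref{eq:diag}), differencing only the entries of $G$ gives $j$th entries of vectors of the form (\ref{eq:had}), plus $\Op(1/n)$.
\item By (\ref{eq:flip2}), differencing only $\tilde\phi_i$ or $\psi_i$ gives $\Op(n^{-1/2}\rho_j)$, plus $\Op(\rho_j)$ factors times $j$th entries of vectors $C^Tg$. Here $g$ is the diagonal of a block of $G$, so $\|C^Tg\|\prec1$.
\end{itemize}
Therefore $\sum_j(\partial_j\beta)^2\prec\gamma^2$. Fact \ref{f:1} now gives
\[
F-EF=\sum_jV_j\chi_j+\Op(\gamma).
\]

\emph{Step 3: the variance term.} Put $w=\phi\circ\phi$ and $w'=\phi\circ\psi$. By (\ref{eq:dF}), and by (\ref{eq:sys}) for $(\phi^*,\psi^*)$,
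\[
\sum_jV_j\chi_j\partial_jF=\|\phi\|^2-\sum_lV_l\phi_l^*(Bw)_l-\sum_lV_l\psi_l^*(Aw')_l+\Op(n^{-1/2}).
\]
We show that both sums vanish in $L^1$.

Consider $\zeta_l=\phi_l^*(Bw)_l$. We have $\|w\|\prec\gamma$ and $\|\partial_kw\|\prec n^{-1/2}\rho_k$. So $\|\zeta\|^2+\sum_k\|\partial_k\zeta\|^2\prec\gamma^2$, and Lemma \ref{l:stein}(ii) leaves only $\sum_lV_l\partial_l\zeta_l$ to be bounded. In that sum, differencing $\phi_l^*$ contributes $\Op(\gamma)$, by the Cauchy--Schwarz inequality. The rest is at most an $\Op(1)$ factor times $\sum_l|(B\partial_lw)_l|$. By (\ref{eq:flip2}),
\[
(B\partial_lw)_l=2\tilde\phi_l[\{B\circ(G^{11})^T\}\tilde\phi]_l+2\psi_l[\{B\circ(G^{12})^T\}\tilde\phi]_l+\Op(\rho_l/n+n^{-1/2}\rho_l^2).
\]
By (\ref{eq:had}), the absolute values of these terms sum to $\Op(n^{-1/2})$.

The second sum is handled in the same way. There (\ref{eq:flip2}) shows that $V_l(A\partial_lw')_l$ equals, up to the same error,
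\[
\sum_j\tilde A_{lj}\{\psi_j(G^{11}_{jl}\tilde\phi_l+G^{12}_{jl}\psi_l)+\tilde\phi_j(G^{21}_{jl}\tilde\phi_l+G^{22}_{jl}\psi_l)\},
\]
to which (\ref{eq:had}) again applies.

Finally, $\sum_j|\chi_j|(\partial_jF)^2\prec\sum_j\rho_j^3=O(\gamma)$. The variance $1-t$ is bounded away from zero. Lemma \ref{l:stein}(i), applied along subsequences on which $t$ converges, gives
\[
(F-EF)/(1-t)^{1/2}\to N(0,1).
\]

\subsection{The bias}
Put $\omega(W)=QW\Sigma^{-1}W^Te$, and let $\bar\omega$ be its average over $v$. Then $F=-\omega^T\delta_Q+(e-\omega)^TV\epsilon$, and the last term changes sign with $v$. So $EF=-\bar\omega^T\delta_Q$. The next lemma, in which expectations include the covariates, identifies this with $b_Q$ and completes the proof of Theorem \ref{thm:3}.

\begin{lemma}\label{l:bias}
Under (b), $\|Qh\|^2-2\alpha(1-\alpha)(1-\mu)\to0$ in $L^1$, the entries of $Qh$ are $\Op(n^{-1/2})$, and
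\[
E\big\|\bar\omega-Qh/\{(1-\alpha)(1-\mu)\}\big\|^2\to0 .
\]
\end{lemma}
\begin{proof}
Put $m=n(1-\mu)$. The matrix $Q$ is a uniformly random projection of rank $m$ in the complement of $e$, independent of $h$. So the first two claims follow from Lemma \ref{l:iid} and Fact \ref{f:3}. For the third it is enough to show that
\begin{equation}\label{eq:two}
E\|\bar\omega\|^2=\frac{2\alpha}{(1-\alpha)(1-\mu)}+o(1),\qquad E\bar\omega^Th=2\alpha+o(1).
\end{equation}

\emph{Setup.} We have $E\|\bar\omega\|^2=E\{\omega(W)^T\omega(VW)\}$, where $W$ is standard Gaussian and independent of $(v,Q)$. Condition on $(v,Q)$. Put $W_1=QW$, $W_2=QVW$, $C=QVQ$, $\lambda=K_D/m$, and for $a=1,2$,
\[
\Sigma_a=W_a^TW_a,\qquad U_a=W_a\Sigma_a^{-1},\qquad \Pi_a=Q-U_aW_a^T .
\]
Then $\|\Sigma_a^{-1}\|\prec1/n$, $\|U_a\|\prec n^{-1/2}$ and $E\Pi_a=(1-\lambda)Q$. Also $g=E\,\tr\Sigma_a^{-1}=\lambda/(1-\lambda)+O(1/n)$.

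Gaussian integration by parts replaces a factor $(W^Tu)_k$ by the derivative in the direction $ue_k^T$. When $W_a$ moves in a direction $ue_k^T$ with $Qu=u$, the derivatives of $\Sigma_a^{-1}$, $U_a$ and $\Pi_a$ are, respectively,
\begin{gather*}
-\Sigma_a^{-1}e_ku^TU_a-U_a^Tue_k^T\Sigma_a^{-1},\qquad
\Pi_aue_k^T\Sigma_a^{-1}-U_ae_ku^TU_a,\\
-\Pi_aue_k^TU_a^T-U_ae_ku^T\Pi_a .
\end{gather*}
Let $N$ be fixed with $\|N\|\le1$. By the Gaussian Poincar\'e inequality, each of
\[
\tr\Sigma_a^{-1},\qquad \tr(U_1^TU_2),\qquad n\,\tr(\Sigma_1^{-1}\Sigma_2^{-1}),\qquad \tr(N\Pi_2)/n
\]
has standard deviation $\Op(1/n)$. We use this to factor expectations. Write $T_0=E\,\tr(\Sigma_1^{-1}\Sigma_2^{-1})$ and $T(N)=E\,\tr(U_1^TNU_2)$.

\emph{The inner product.} We have $\omega(W)^T\omega(VW)=e^TWU_1^TU_2W^Tv$. The direction $ee_k^T$ fixes $W_1$ and moves $W_2$ by $Qve_k^T$. The direction $ve_l^T$ fixes $W_2$ and moves $W_1$ by $Qve_l^T$. Integrating by parts twice,
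\begin{equation}\label{eq:rep}
E\{\omega(W)^T\omega(VW)\}=(e^Tv)T(I)+T_0\,E(v^T\Pi_1\Pi_2v)+\Op(1/n).
\end{equation}
The three omitted terms are $-v^T\Pi_1U_2\Sigma_1^{-1}U_2^Tv$, its counterpart with the indices exchanged, and $v^TU_2U_1^TU_2U_1^Tv$.

\emph{The traces.} A direction $Que_k^T$ moves $W_1$ by $Que_k^T$ and $W_2$ by $Cue_k^T$. Integrate by parts on the factor $W_1^T$ in $T(N)=E\,\tr(W_1^TNU_2\Sigma_1^{-1})$ and in $g=E\,\tr(W_1^TU_1\Sigma_2^{-1})$. This gives
\begin{align*}
T(N)&=-gT(N)+(1-\lambda)\tr(NC)T_0+\Op(1/n),\\
g&=m(1-\lambda)T_0-gT(C)+\Op(1/n).
\end{align*}
Each omitted term is a single trace of a matrix of norm $\Op(n^{-2})$. Since $\tr C^2\le m$, we can solve to obtain
\[
T_0=\frac{\lambda(1-\lambda)^{-2}}{m-\lambda\,\tr C^2}+\Op(n^{-2}),\qquad
T(I)=\frac{\lambda\,\tr C}{m-\lambda\,\tr C^2}+\Op(1/n).
\]
The same operation on $v^T\Pi_1\Pi_2v=v^T\Pi_2v-v^TW_1U_1^T\Pi_2v$ gives
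\[
(1+g)E(v^T\Pi_1\Pi_2v)=(1-\lambda)\|Qv\|^2+E\{\tr(U_1^TU_2)\,v^TC\Pi_2v\}+\Op(1).
\]
Hence $E(v^T\Pi_1\Pi_2v)=(1-\lambda)^2\|Qv\|^2+\Op(1+|\tr C|)$. So (\ref{eq:rep}) equals
\[
\frac{\lambda\{(e^Tv)\tr C+\|Qv\|^2\}}{m-\lambda\,\tr C^2}+\Op\Big(\frac{1+|e^Tv|+|\tr C|}{n}\Big).
\]

Now average over $(v,Q)$. We have $|e^Tv|+|\tr C|\prec n^{1/2}$ and $E\{(e^Tv)\tr C\}=E\|Qv\|^2=m$. Lemma \ref{l:rot} and Fact \ref{f:2}(i) give
\[
\tr C^2=v^T(Q\circ Q)v=n(1-\mu)^2+\Op(1).
\]
The denominator is thus $m(1-\alpha)+\Op(1)$, which proves the first part of (\ref{eq:two}).

\emph{The cross term.} The leverages of $W$ equal those of $D$, so $E\bar\omega^Th=E(e^TWU_1^Th)$. Put $U_0=W(W^TW)^{-1}$ and $\Pi_0=I-U_0W^T$. The direction $ee_k^T$ fixes $U_1$, and the derivative of $h_{ii}$ along it is $2(\Pi_0e)_i(U_0)_{ik}$. Hence
\[
E\bar\omega^Th=2E\sum_i(\Pi_0e)_i(U_1U_0^T)_{ii}.
\]
Lemma \ref{l:rot}, applied to $nU_1U_0^T$, gives
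\[
(U_1U_0^T)_{ii}=n^{-1}\tr(W^TW)^{-1}+\Op(n^{-3/2}).
\]
Since $\tr(W^TW)^{-1}=\alpha/(1-\alpha)+\Op(n^{-1/2})$ and $E(e^T\Pi_0e)=n(1-\alpha)$, the second part of (\ref{eq:two}) follows.
\end{proof}

\section{Proof of Corollary 2}
On $\mathcal Y_n$ we have $0\le t\le\pi/(1-\mu)$. By the Cauchy--Schwarz inequality,
\[
\frac{b_Q^2}{s_Q^2}\le\frac{t\|Qh\|^2}{(1-\alpha)^2(1-\mu)}=t\{\theta+o_p(1)\}.
\]
Coverage decreases in $|b_Q|$, so Theorem \ref{thm:3} gives the stated minimum as a lower bound.

To attain it, take $\delta_Q$ proportional to $Qh$ and $\epsilon$ proportional to $Pw$. Here $w$ is a sign vector with $\|Pw\|^2\ge\nu/2$ and $\max_i|(Pw)_i|\le\log n$; a random one qualifies by Fact \ref{f:1} and Hoeffding's inequality. Varying the two constants gives every value of $t$. Because $\kappa\ge-2$, we have $\theta>0$. By Lemmas \ref{l:iid} and \ref{l:bias}, these outcomes therefore lie in $\mathcal Y_n$ with probability tending to one.

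The limit law has second moment $1+t(\theta-1)$, so Lemma \ref{l:cover} gives the dichotomy at $\theta=1$. When $\kappa=0$, the inequality $\theta\le1$ means $\alpha\le1/3$. Since $t\le1-\alpha$, the second moment is then at most $\max(1,3\alpha)$ for every $\alpha$, and Lemma \ref{l:cover} proves the final claim. \qed

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Boucheron, S., Bousquet, O., Lugosi, G., and Massart, P. (2005). Moment inequalities for functions of independent random variables. \emph{Annals of Probability}, 33:514--560.
\item Cattaneo, M. D., Jansson, M., and Newey, W. K. (2018). Inference in linear regression models with many covariates and heteroscedasticity. \emph{Journal of the American Statistical Association}, 113:1350--1361.
\item Chatterjee, S. (2008). A new method of normal approximation. \emph{Annals of Probability}, 36:1584--1610.
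\item Chen, X. and Feng, X. (2026). On regression and leave-one-out adjustment in paired experiments. arXiv:2612.50458.
\item Chiang, H. D., Matsushita, Y., and Otsu, T. (2023). Regression adjustment in completely randomized experiments with many covariates. arXiv:2302.00469.
\item Chung, F. R. K., Graham, R. L., and Wilson, R. M. (1989). Quasi-random graphs. \emph{Combinatorica}, 9:345--362.
\item Fogarty, C. B. (2018). Regression-assisted inference for the average treatment effect in paired experiments. \emph{Biometrika}, 105:994--1000.
\item Kaplan, D. M. and Liu, X. (2024). Confidence intervals for intentionally biased estimators. \emph{Econometric Reviews}, 43. arXiv:2502.00450.
\item Lei, L. and Ding, P. (2021). Regression adjustment in completely randomized experiments with a diverging number of covariates. \emph{Biometrika}, 108:815--828.
\item Lin, W. (2013). Agnostic notes on regression adjustments to experimental data: Reexamining Freedman's critique. \emph{Annals of Applied Statistics}, 7:295--318.
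\item Lu, X., Yang, F., and Wang, Y. (2023). Debiased regression adjustment in completely randomized experiments with moderately high-dimensional covariates. arXiv:2309.02073.
\item Meckes, E. S. (2019). \emph{The Random Matrix Theory of the Classical Compact Groups}. Cambridge University Press.
\item Rangan, S., Schniter, P., and Fletcher, A. K. (2019). Vector approximate message passing. \emph{IEEE Transactions on Information Theory}, 65:6664--6684.
\item Rudelson, M. and Vershynin, R. (2009). Smallest singular value of a random rectangular matrix. \emph{Communications on Pure and Applied Mathematics}, 62:1707--1739.
\item Wu, E. and Gagnon-Bartsch, J. A. (2021). Design-based covariate adjustments in paired experiments. \emph{Journal of Educational and Behavioral Statistics}, 46:109--132.
\end{list}
\end{document}
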